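\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Nmin}{N_{\min}}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{On the Ambient Dimension of Toric Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

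\begin{abstract}
Tevelev proved that an embedded resolution in a smooth projective $n$-fold is induced by a toric modification of some $\bP^N$. We show that $N=\lfloor n/2\rfloor\log_2c+O_n(1)$ suffices, where $c$ is the chromatic number of the exceptional divisor, and that this is optimal for every $n\ge3$. After blowing up strata, $N=6n-1$ suffices.
\end{abstract}

\maketitle

\section{Introduction}

A resolution of singularities is especially easy to handle when it is induced by a toric modification of the ambient space. Answering a question of Teissier~\cite{T1}, Tevelev \cite[Theorem~1.1]{Te} showed that every embedded resolution of a projective variety has this form after a re-embedding in some~$\bP^N$. His construction uses more coordinates than there are exceptional divisors. Here we find out how many are really needed. The ground field $k$ is algebraically closed of characteristic~$0$.

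The answer involves two invariants of a simple normal crossing (snc) divisor $D=D_1+\ldots+D_r$. Write $D_I=\bigcap_{i\in I}D_i$. Let $c=c(D)$ be the least number of colors needed to color the components so that components of the same color are disjoint. Let $\chi=\chi(D)$ be the least rank of a lattice containing vectors $\lambda_1,\ldots,\lambda_r$ such that $(\lambda_i)_{i\in I}$ is part of a basis whenever $D_I\ne\emptyset$. Then $\log_2c<\chi\le c\le r$, and $r-\chi$ is the Buchstaber invariant~\cite{BP} of the nerve of~$D$.

\begin{Theorem}\label{main}
Suppose given a commutative square of irreducible projective varieties
\begin{equation}\label{square}
\begin{matrix}
Y &\hookrightarrow &W\\
\downarrow&&\ \downarrow^{\pi} \\
X &\hookrightarrow &S
\end{matrix}
\end{equation}
in which
\begin{itemize}
\item $\pi$ is a birational morphism of smooth $n$-folds, $n\ge2$, and $X=\pi(Y)$;
\item $\Exc(\pi)$ is contained in an snc divisor $D$;
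\item $Y$ is a smooth subvariety transversal to $D$.
\end{itemize}
Put $\beta(m)=\lfloor n/2\rfloor\log_2(m+n^2)+7n$, and let $N$ be an integer satisfying one of the conditions
$$
{\rm(I)}\ \ N\ge6n-1\ \text{and}\ c\le n,\qquad
{\rm(II)}\ \ N\ge\beta(c),\qquad
{\rm(III)}\ \ N\ge\chi+\beta(\chi).
$$
Then the square has a commutative extension
$$
\begin{matrix}
Y &\hookrightarrow &W &\hookrightarrow &Z\\
\downarrow&&\ \downarrow^{\pi}&&\downarrow \\
X &\hookrightarrow &S &\hookrightarrow &\bP^N
\end{matrix}
$$
in which
\begin{itemize}
\item[(T1)] $S$ meets the torus of $\bP^N$, and $Z\to\bP^N$ is a birational toric morphism from a smooth toric variety;
\item[(T2)] the toric boundary of $Z$ contains $D$ and is transversal to $W$ and to $Y$;
\item[(T3)] $Z$ is the blow-up of a monomial ideal whose zero set misses $S\setminus\pi(D)$, and $W$, $Y$ are the strict transforms of $S$, $X$.
\end{itemize}
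The line bundle $\cL=\cO(1)|_S$ can be any sufficiently high power of a given ample line bundle, independently of~$N$. For $N=h^0(\cL)-1$ one can use its complete linear system.
\end{Theorem}

For $D=\Exc(\pi)$, properties (T1) and (T2) are the conclusion of Tevelev's theorem. Let $\Nmin$ be the least $N$ for which an extension with these two properties exists. The bounds above are essentially optimal even for this weaker problem.

\begin{Theorem}\label{sharp}\
\begin{enumerate}
\item Every square \eqref{square} has $\Nmin\ge\chi$. Hence $\Nmin=\chi+O(n\log(\chi+n))$.
\item Let $n\ge3$. The largest value of $\Nmin$ among squares with $D=\Exc(\pi)$ and $c(D)\le c$ is
$$\lfloor n/2\rfloor\log_2c+O_n(1).$$
The same holds if we require $S=\bP^n$.
\item Every smooth projective $S$ of dimension $n\ge2$ has a blow-up $W_0\to S$ such that $\Nmin\ge3n-2$ whenever $\pi$ factors through~$W_0$.
\end{enumerate}
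\end{Theorem}

For example, every square of dimension $3$ has $\Nmin=\log_2c+O(1)$. In dimension $2$ the dual graph of $\Exc(\pi)$ is a forest, so $\bP^{11}$ is enough when $D=\Exc(\pi)$.

The idea of enlarging $D$ by general divisors is due to Luxton and Qu~\cite{LQ} and is the basis of~\cite{Te}. The new step is the choice of the orders of vanishing of the coordinates along~$D$. It combines three classical tools: BCH and Gilbert--Varshamov codes~\cite{MS}, neighborliness of cyclic polytopes~\cite{Ga}, and strong approximation outside a subset of codimension~$2$ (see~\cite{CX}). We prove what we need of each. The count behind Theorem~\ref{sharp}(2) is the Hamming bound~\cite{MS}; a similar reduction modulo $2$ appears in~\cite{DJ}. Bounded ambient dimension for tropicalizations of curves was studied in~\cite{GJ}.

Any square satisfies $c\le n$ after blowing up the strata of~$D$. So if we are free to choose the resolution, there is a bound that depends only on~$n$.

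\begin{Corollary}\label{cor}
Let $S$ be a smooth projective $n$-fold, $n\ge2$, and let $X\subset S$ be an irreducible subvariety. There are an embedding $S\subset\bP^{6n-1}$, with $X$ meeting the torus, and a monomial ideal with smooth blow-up $Z$ such that
\begin{itemize}
\item the strict transforms of $S$ and $X$ are smooth and transversal to the toric boundary;
\item $Z\to\bP^{6n-1}$ is an isomorphism over a neighborhood of $S\setminus\Sing X$.
\end{itemize}
\end{Corollary}

In \cite[Corollary~1.2]{Te} the toric morphism is factored into smooth blow-ups of codimension~$2$, at the price of changing the resolution. If centers of any codimension are allowed, the resolution can be kept.

\begin{Proposition}\label{tower}
For some $N$, the square \eqref{square} has an extension satisfying {\rm(T1)} and {\rm(T2)} in which $Z\to\bP^N$ is a sequence of blow-ups of smooth invariant centers and is an isomorphism over a neighborhood of $S\setminus\pi(D)$.
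\end{Proposition}

The method also answers, in characteristic $0$, the affine form \cite[Problem~A]{T2} and the local form (see \cite[Introduction]{FGM}) of Teissier's question.

\begin{Theorem}\label{local}\
\begin{enumerate}
\item Let $X\subset\bA^n$ be closed and reduced. There are a closed embedding $\bA^n\subset\bA^{6n-1}$ and a monomial ideal with smooth blow-up $Z$ such that
\begin{itemize}
\item the torus meets $X$ and $\bA^n$ in dense subsets;
\item their strict transforms are smooth and transversal to the toric boundary;
\item the ideal of the singular subscheme of $X$ has the same integral closure as an ideal generated by coordinates.
\end{itemize}
\item Let $(R,\fm)$ be a singular reduced excellent local $k$-algebra with residue field~$k$, dimension $n$ and embedding dimension~$e$. Put $N=e+4n-2$. There are non-zero-divisors $z_1,\ldots,z_N$ generating $\fm$ and a monomial ideal with smooth blow-up $Z\to\bA^N$ such that the strict transform of $\Spec R$ is regular and transversal to the toric boundary.
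\end{enumerate}
In both cases the resolution is an isomorphism over the regular locus.
\end{Theorem}

The local question was answered explicitly for curves in \cite{GT,FGM} and for irreducible quasi-ordinary hypersurfaces in~\cite{GP}. Our proof, like Tevelev's, starts from a resolution. So it does not achieve Teissier's further goal of constructing such embeddings without one, in particular in positive characteristic. We also do not know where between $3n-2$ and $6n-1$ the optimal dimension lies when $W$ may be replaced by a higher model.

\section{Proof of Theorem~\ref{main}, Corollary~\ref{cor} and Proposition~\ref{tower}}\label{construction}

If $D$ is empty, take general coordinates and $Z=\bP^N$. So let $r\ge1$. We look for coordinates $z_j$ of two kinds. Those indexed by a set $B$ are general and embed~$S$. Those indexed by $A=\{1,\ldots,a\}$ are general subject to having order $v_{ji}>0$ along~$D_i$. The columns $v_1,\ldots,v_r$ of the matrix $V=(v_{ji})$ will span rays in the fan of~$Z$, and most of the work is in choosing them.

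Let $e_j$ denote the standard basis vectors. Call a pair $(I,J)$, where $I\subset\{1,\ldots,r\}$ and $J\subset A\cup B$, {\em admissible} if $D_I\ne\emptyset$ and $|I|+|J|\le n$. Call an $a\times r$ matrix $V$ over a ring {\em good} if for each admissible pair with $J\subset A$ the vectors
\begin{equation}\label{vectors}
v_i\ \ (i\in I),\qquad e_j\ \ (j\in J)
\end{equation}
form part of a basis. An integer matrix is good if and only if it is good modulo every prime.

\begin{Lemma}\label{codes}
There is an $a$ with $2n\le a\le N-2n-1$ such that a good $a\times r$ matrix exists over $\bF_p$ for every prime~$p$. If $c\le n$, one can take $a=4n-2$, and this also works for $n=1$.
\end{Lemma}

\begin{proof}
Say that $u_1,\ldots,u_m\in\bF_p^a$ is a {\em frame} if any $n$ of the vectors $e_1,\ldots,e_a$, $u_1,\ldots,u_m$ are linearly independent. A frame with $m\ge c$ gives a good matrix: put $v_i=u_l$ when $D_i$ has color~$l$.

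{\bf Case I.} Let $a=4n-2$. Choose $u_1,\ldots,u_n$ in turn, each outside the spans of all $(n-1)$-tuples of the $e_j$ and the earlier~$u_l$. This is possible because the number of forbidden vectors is at most
$$\sum_{l<n}\binom{5n}{l}(p-1)^l\le\bigl(4(p-1)\bigr)^{n-1}(5/4)^{5n}<p^{2n-2}\,4^n\le p^{a}.$$

{\bf Case II.} Let $t=\lfloor n/2\rfloor$. Given $m$, let $s$ be the least multiple of $6$ with $2^{s-1}\ge m+n^2$, and put $\rho=\rho(m)=ts+1$. Then $\rho\ge2n$ and $\rho+2n+1\le\beta(m)$. Also $\rho\le2^{(s-3)/2}(s+1)\le2^{s-1}$, so $m+\rho\le2^s$.

We claim that $\bF_p^{\rho}$ contains $2^s$ vectors any $2t+1$ of which are independent. For $t=1$ take the vectors $(1,x)$ with $x\in\{0,1\}^s$; three vertices of a cube are never collinear. For $t\ge2$ let $h$ be $s$, $2s/3$ or $s/2$ according as $p=2$, $p=3$ or $p\ge5$. Then $p^h\ge2^s$. To $x\in\bF_{p^h}$ attach the vector with entries $1\in\bF_p$ and $x^l\in\bF_{p^h}$, where $1\le l\le2t$ and $p\nmid l$. These vectors lie in an $\bF_p$-space of dimension
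$$1+\bigl(2t-\lfloor2t/p\rfloor\bigr)h\le1+ts;$$
for $p=3$ this uses $\lfloor2t/3\rfloor\ge t/2$. By applying Frobenius, an $\bF_p$-linear relation among them holds for all exponents $0\le l\le2t$. The Vandermonde determinant proves the claim.

Take a maximal independent subset of these $2^s$ vectors, complete it to a basis, and use this basis as $e_1,\ldots,e_\rho$. At least $m$ vectors remain, and they form a frame since $n\le2t+1$. So we can take $a=\rho(c)$.

{\bf Case III.} Take a frame $u_1,\ldots,u_\chi$ in $\bF_p^{\rho(\chi)}$ and let $a=\chi+\rho(\chi)$. The linear map $x\mapsto(x,\sum x_lu_l)$ sends each nonzero $x\in\bF_p^\chi$ to a vector of $\bF_p^a$ with more than $n$ nonzero entries. Therefore the images of the $\lambda_i$ are the columns of a good matrix.
\end{proof}

Fix this $a$. The next lemma makes the cones spanned by the vectors \eqref{vectors} fit into a projective fan. Let $V$ be a real matrix with positive entries and let $g\in\bR^r$. Call $(V,g)$ {\em convex} if for each admissible pair with $I\ne\emptyset$ and $J\subset A$, the vectors \eqref{vectors} are independent and some $\ell\in\bR^a$ satisfies
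\begin{equation}\label{face}
\begin{aligned}
\ell_j&=0\ \ (j\in J),&\qquad \ell_j&>0\ \ (j\notin J),\\
\langle\ell,v_i\rangle&=g_i\ \ (i\in I),&\qquad\langle\ell,v_i\rangle&>g_i\ \ (i\notin I).
\end{aligned}
\end{equation}
The equations here are independent, so convex pairs form an open cone.

\begin{Lemma}\label{convex}
For any $\alpha\in\bR_{>0}^r$ there are convex pairs $(V,g)$ in which all rows of $V$ are arbitrarily close to~$\alpha$.
\end{Lemma}

\begin{proof}
Let $Q(x)=\prod_{j\in A}(x+j)$. Let $P_j$ be the polynomial of degree at most $a$ with $P_j(0)=1$ and $P_j(-l)=\delta_{jl}$ for $l\in A$. Then $P_1,\ldots,P_a,Q$ is a basis of the polynomials of degree at most~$a$. For small $\varepsilon>0$ put
$$v_{ji}=\alpha_iP_j(\varepsilon i),\qquad g_i=\alpha_iQ(\varepsilon i).$$
The rows tend to $\alpha$ as $\varepsilon\to0$. Given $(I,J)$, use $a\ge2n$ to expand
$$P(x):=\prod_{i\in I}(x-\varepsilon i)^2\prod_{j\in J}(x+j)^2=\sum_{j\in A}P(-j)P_j(x)-\gamma Q(x).$$
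Evaluating at $\varepsilon i$ for some $i\in I$ gives $\gamma>0$. The vector $\ell_j=P(-j)/\gamma$ satisfies $\langle\ell,v_i\rangle-g_i=\alpha_iP(\varepsilon i)/\gamma$ for all~$i$, and so it satisfies \eqref{face}.

A linear relation among the vectors \eqref{vectors} gives a combination of evaluations at the roots of $P$ that kills all the~$P_j$. It kills $P$, hence also~$Q$, hence all polynomials of degree at most~$a$. So it is trivial.
\end{proof}

\begin{Lemma}\label{approx}
Let $\Omega$ be a non-empty open cone of real $a\times r$ matrices. There are integer matrices $V_0$ and $V_1\in\Omega$ such that $V_0+qV_1$ is good over $\bZ$ for infinitely many integers $q>0$.
\end{Lemma}

\begin{proof}
Goodness over a field says that certain submatrices of size $(a-|J|)\times|I|$ have rank~$|I|$. So the bad matrices form a closed subscheme $\Theta\subset\bA^{ar}_\bZ$, and $\Theta_\bQ$ has codimension at least $a-n+1\ge2$.

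Choose an integer matrix $V_0\notin\Theta_\bQ$. It is bad modulo only finitely many primes; call them special. The lines joining $V_0$ to points of $\Theta(\overline\bQ)$ lie in a hypersurface. Any congruence class of integer matrices meets $\Omega$ in a Zariski dense set. So by Lemma~\ref{codes} there is an integer matrix $V_1\in\Omega$ such that $V_0+V_1$ is off this hypersurface and is good modulo all special primes.

The line $V_0+qV_1$ now misses $\Theta(\overline\bQ)$. Hence it meets $\Theta$ modulo only finitely many primes~$p$. For each of them require $q\equiv1\pmod p$ if $p$ is special, and $q\equiv0\pmod p$ otherwise.
\end{proof}

The extra rows in the next lemma are needed only in Section~\ref{affine}.

\begin{Lemma}\label{fan}
Let $(V,g)$ be convex, with $V$ good over~$\bZ$. Append to $V$ any rows of non-negative integers, indexed by a possibly empty set~$B'\subset B$. There is a monomial ideal in $k[z_j:j\in A\cup B']$ such that
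\begin{itemize}
\item it is trivial outside $\Lambda=\{z_j=0\ \text{for all}\ j\in A\}$;
\item its blow-up is a smooth toric variety;
\item for admissible pairs with $J\subset A\cup B'$, the vectors \eqref{vectors} span distinct cones of its fan.
\end{itemize}
\end{Lemma}

\begin{proof}
We may assume that $g$ is rational. Let $\Pi\subset\bR^{A\cup B'}$ be the polyhedron given by $\ell_j\ge0$ and $\langle\ell,v_i\rangle\ge g_i$. Its normal fan subdivides the positive orthant and defines a projective toric morphism to the affine space. If at some point of $\Pi$ the inequalities that become equalities are exactly those indexed by $I$ and~$J$, then the vectors \eqref{vectors} span a cone of this fan. Different pairs give different faces, hence different cones.

Such a point exists for every admissible pair with $I\ne\emptyset$. Indeed, set the coordinates in $B'$ equal to $0$ on $J$ and to a small positive number off~$J$. This perturbs $g$ slightly, and we solve \eqref{face} for the other coordinates. Such a point also exists whenever $I=\emptyset$ and $J\not\supset A$: take $\ell_j$ large for $j\notin J$. So the fan contains the required cones, and the morphism is an isomorphism outside~$\Lambda$.

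All these cones are smooth because $V$ is good. Every fan has a smooth projective refinement that retains all its smooth cones \cite[Theorem~11.1.9]{CLS}. On the resulting toric variety take a very ample invariant divisor, and subtract a principal one so that the rays $e_j$ do not occur in it. Its sections form the required ideal.
\end{proof}

We now choose the coordinates. Let $H\subset W$ be a general very ample divisor and put
$$\Delta=\pi^*\pi_*(H+D)-H=\sum\alpha_iD_i.$$
Then $-\Delta$ is $\pi$-ample. All $\alpha_i$ are positive, because $H$ meets every fiber of positive dimension. Fix an open cone around $\alpha$ so small that $-\sum\alpha_i'D_i$ is $\pi$-ample for all its integer points~$\alpha'$. Let $\Omega$ consist of the matrices that occur in a convex pair and have all rows in this cone. It is non-empty by Lemma~\ref{convex}. Take a good matrix $V=V_0+qV_1$ from Lemma~\ref{approx}, and put $\Delta_j=\sum_iv_{ji}D_i$. For large $q$ we have $V\in\Omega$, and each $-\Delta_j$ is $\pi$-very ample.

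For all sufficiently high powers $\cL$ of the given ample line bundle, $\cL$ and all
$$\cL_j=\pi^*\cL(-\Delta_j),\qquad j\in A,$$
are very ample. Let $|B|=N+1-a\ge2n+2$. For $j\in B$ let $z_j$ be a general section of~$\cL$, and let $F_j\subset W$ be the divisor of its pull-back. These sections already embed~$S$. Next, for $j\in A$ let $s_j$ be a general section of~$\cL_j$, with divisor~$F_j$, and let $z_j$ be its image in $H^0(W,\pi^*\cL)=H^0(S,\cL)$. Together the $z_j$ give an embedding $S\subset\bP^N$. We may assume that $h^0(\cL_j)\ge a$, and then they form a basis of $H^0(S,\cL)$ if $N=h^0(\cL)-1$. By Bertini's theorem the $F_j$ are smooth, and
$$G=D+\sum_{j\in A\cup B}F_j$$
is an snc divisor transversal to~$Y$.

Let $Z$ be the blow-up of $\bP^N$ in the monomials given by Lemma~\ref{fan} for $B'=\emptyset$. The charts $z_b\ne0$, $b\in B$, cover both $S$ and the subspace $\Lambda\subset\bP^N$. Over each of them $Z$ is the product of the toric variety of the lemma with an affine space. So $Z$ is smooth. Since $a>n$, the $F_j$ with $j\in A$ have no common point, and therefore $\Lambda\cap S=\pi(D)$.

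Let $w\in W$, and let $I$ and $J$ index the divisors $D_i$ and $F_j$ through~$w$. This pair is admissible; call it the {\em type} of~$w$. Work in a chart $z_b\ne0$ containing~$\pi(w)$, and let $\sigma$ be the cone spanned by \eqref{vectors}. Near $w$, a character $\mu$ has divisor $\sum_{I}\langle\mu,v_i\rangle D_i+\sum_{J}\mu_jF_j$. So the rational map $\varphi:W\dashrightarrow Z$ is regular at~$w$, it sends $w$ to the orbit of~$\sigma$, and the toric divisors through $\varphi(w)$ pull back to these $D_i$ and~$F_j$.

\begin{Lemma}\label{embedding}
For general $s_j$, the morphism $\varphi$ is injective on closed points and on their tangent spaces.
\end{Lemma}

\begin{proof}
Suppose that $\varphi(w)=\varphi(w')$ and $w\ne w'$. Then $w$ and $w'$ have the same type $(I,J)$ and the same image in~$S$, so $I\ne\emptyset$. Choose an open set $U\ni w,w'$ inside a chart $z_b\ne0$, such that $U$ meets only the $D_i$ with $i\in I$ and these have equations $y_i$ on~$U$. Finitely many such $U$, chosen independently of the~$s_j$, suffice for all pairs. On $U$ write
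$$z_j/z_b=f_j\prod_{i\in I}y_i^{v_{ji}},\qquad j\in A.$$
Thus $f_j$ is the section $s_j$ in a fixed trivialization. Since $V$ is good, it defines an exact sequence
$$0\to M\to\bZ^{A\setminus J}\to\bZ^I\to0.$$
For $\mu\in M$, the function $\prod f_j^{\mu_j}=\prod(z_j/z_b)^{\mu_j}$ is pulled back from a unit at~$\varphi(w)$. So the homomorphism $\bZ^{A\setminus J}\to k^*$, $e_j\mapsto f_j(w')/f_j(w)$, factors through~$\bZ^I$. This gives $h\in(k^*)^I$ such that
$$f_j(w')=f_j(w)\prod_{i\in I}h_i^{v_{ji}}\qquad\text{for all }j\in A;$$
for $j\in J$ both sides vanish. For a fixed triple $(w,w',h)$ with $w\ne w'$ in $D_I\cap U$, this is one non-trivial linear condition on each~$s_j$, since $\cL_j$ is very ample on~$D_I$. The triples form a family of dimension at most $2(n-|I|)+|I|<a$. So for general $s_j$ there is no such triple.

Now suppose that $d\varphi$ kills a tangent vector $\xi\ne0$ at a point $w$ of type $(I,J)$. Again $I\ne\emptyset$. The vector $\xi$ is tangent to $D_I$ and to the $F_j$ with $j\in J$, because these are cut out by toric divisors. The homomorphism $\bZ^{A\setminus J}\to k$, $e_j\mapsto df_j(\xi)/f_j(w)$, kills~$M$. So there is $\eta\in k^I$ such that
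$$df_j(\xi)=f_j(w)\sum_{i\in I}\eta_iv_{ji}\qquad\text{for all }j\in A.$$
This is again one non-trivial linear condition on each~$s_j$, and the triples $(w,\xi,\eta)$ form a family of dimension at most $2(n-|I|)+|I|<a$.
\end{proof}

Being proper, $\varphi$ is a closed embedding. The toric boundary cuts out~$G$, which gives~(T2). Since $\pi$ identifies $W\setminus G$ and $Y\setminus G$ with the parts of $S$ and $X$ in the torus, $W$ and $Y$ are the strict transforms. Theorem~\ref{main} is proved.

\medskip
For Corollary~\ref{cor} we use barycentric subdivision. A {\em stratum} is a connected component of some $D_I$ with $I\ne\emptyset$. Let $D'$ be a union of components of~$D$. Blow up the strict transforms of the strata contained in~$D'$, in order of increasing dimension. The preimage $\tilde D$ of $D$ is snc, and the strict transform of $Y$ is smooth and transversal to it. Strata of the same dimension have become disjoint by the time they are blown up, so the divisors that come from them can share a color. Therefore
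\begin{equation}\label{bary}
c(\tilde D)\le n+\#\{i:D_i\not\subset D'\}.
\end{equation}
By \cite{Hi}, $X\subset S$ has an embedded resolution with $\pi(D)\subset\Sing X$. Apply \eqref{bary} with $D'=D$, and then case (I) of Theorem~\ref{main}. This proves the corollary.

\medskip
For Proposition~\ref{tower}, replace $\Delta$ by a multiple and choose $\cL$ so that $\cL$, $\pi^*\cL(-\Delta)$ and all $\pi^*\cL(-\Delta-D_i)$ are very ample. As coordinates take $2n+2$ general sections of each of these line bundles, indexed by sets $B$, $A_0$ and $A_i$ respectively. As before their divisors $F_j$, together with~$D$, form an snc divisor transversal to~$Y$.

Suppose that $W$ maps to a smooth toric variety, and that some toric divisors with non-empty intersection pull back to $\Gamma+\Gamma_1,\ldots,\Gamma+\Gamma_l$, where all terms are effective and $\bigcap\Gamma_j=\emptyset$. Then the map lifts to the blow-up of their intersection. The exceptional divisor pulls back to~$\Gamma$, their strict transforms pull back to the~$\Gamma_j$, and other pull-backs do not change. Starting from $W\to\bP^N$, apply this as follows.
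\begin{enumerate}
\item Blow up the intersection of the hyperplanes indexed by $A_0\cup\ldots\cup A_r$. The exceptional divisor $T$ pulls back to~$\Delta$. The sections in $A_0$ embed~$W$, so this lift and all later ones are closed embeddings.
\item For each $i\ge1$, the divisors indexed by $A_i$ now pull back to $D_i+F_j$. Blow up their intersection. They then pull back to the~$F_j$, and the new divisor pulls back to~$D_i$.
\item As long as the pull-back of $T$ contains some~$D_i$, blow up the intersection of $T$ with the other toric divisor whose pull-back is~$D_i$. The latter then misses~$W$, the new divisor pulls back to~$D_i$, and the pull-back of (the strict transform of) $T$ decreases by~$D_i$.
\end{enumerate}
At the end, the toric divisors that meet $W$ cut out the $D_i$ and the~$F_j$, each exactly once. This gives~(T2). Every center lies over one of the subspaces $\{z_j=0:j\in A_i\}$, and these meet $S$ only in~$\pi(D)$. This proves the proposition.

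\section{Proof of Theorem~\ref{sharp}}

Suppose that (T1) and (T2) hold. Each $D_i$ lies in a toric divisor; let $\lambda_i\in\bZ^N$ be the primitive vector of its ray. If $D_I\ne\emptyset$, the corresponding toric divisors meet, and they are distinct because each cuts out a smooth divisor on~$W$. Since $Z$ is smooth, $(\lambda_i)_{i\in I}$ is part of a basis. So $N\ge\chi$. With case (III) of Theorem~\ref{main} this proves~(1).

\medskip
The upper bound in (2) is case (II) of Theorem~\ref{main}. Let $t=\lfloor n/2\rfloor$. By~(1), it remains to construct for each $m\ge n$ a morphism $\pi:W\to\bP^n$ such that $D=\Exc(\pi)$ is snc and
\begin{equation}\label{goal}
c(D)\le3m+n,\qquad\chi(D)\ge t\log_2m-O_n(1).
\end{equation}
The choice of $Y$ plays no role; it can be a general hyperplane section of~$W$.

{\bf Case I: $n$ is odd.} Blow up a point, and choose $m$ general hyperplanes in the exceptional divisor $E\simeq\bP^{n-1}$. Blow them up in turn, each as a subvariety of the strict transform of~$E$, which remains isomorphic to~$E$. We get $m$ further divisors, any $n-1=2t$ of which meet. So the sums of $t$ of their vectors $\lambda_i$ are pairwise distinct modulo~$2$. Hence $2^\chi\ge\binom mt$, while $c\le m+1$.

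{\bf Case II: $n$ is even.} Here we need $n$-fold intersections, and we first produce them in dimension~$4$. Take two disjoint ordered sets of $m$ labels each. A {\em quadruple} $u=(u_1,\ldots,u_4)$ consists of labels $u_1<u_2$ from the first set and $u_3<u_4$ from the second.

\begin{Lemma}\label{four}
There is a blow-up $W_1\to\bP^4$ with an exceptional prime divisor for each label, with the following property. For each quadruple, the four divisors cross normally at a smooth point of $W_1$ over~$\bA^4$, and near this point they form the whole exceptional locus.
\end{Lemma}

\begin{proof}
The matrix
$$(w_{ij})=\begin{pmatrix}0&1&8&2\\2&0&8&1\\9&3&0&1\\9&1&3&0\end{pmatrix}$$
has determinant $-1$. The nonzero entries of its first two rows are $1,2,8$, and those of its last two rows are $1,3,9$. Choose distinct points $p_u\in\bA^4$, one for each quadruple. When $u$ is fixed, $x_1,\ldots,x_4$ denote affine coordinates centered at~$p_u$, and $\fm$ is the maximal ideal of its local ring.

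To each label $\gamma$ attach three polynomials. Give them weights $1,2,8$ if $\gamma$ is in the first set and $1,3,9$ if it is in the second. We impose two conditions. If $\gamma$ does not occur in~$u$, they do not vanish at~$p_u$. If $\gamma=u_i$, then for each $j\ne i$ the polynomial of weight~$w_{ij}$, which we denote by~$h_{ij}$, is congruent to $x_j$ modulo~$\fm^{60}$. By Bertini's theorem, general polynomials of large degree with these properties cut out a smooth irreducible curve~$C_\gamma\subset\bA^4$. Let $\nu_\gamma$ be the monomial valuation with center $C_\gamma$ defined by the three polynomials and their weights.

Fix $u$. We claim that the four valuations $\nu_{u_i}$ are monomial in one coordinate system at~$p_u$. Let $\fa_i$ be the ideal of $C_{u_i}$ in the local ring. Then $\fa_i+\fa_l=\fm$ for $l\ne i$, and so
$$\fm^{60}\subset\prod_{l\ne i}(\fa_i^{10}+\fa_l^{10})\subset\fa_i^{10}+\prod_{l\ne i}\fa_l^{10}.$$
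Choose $b_{ij}\in\prod_{l\ne i}\fa_l^{10}$ congruent to $h_{ij}-x_j$ modulo~$\fa_i^{10}$. The functions $x_j'=x_j+\sum_{i\ne j}b_{ij}$ are local coordinates, and $x_j'\equiv h_{ij}$ modulo $\fa_i^{10}$ for $i\ne j$. All weights are less than~$10$. So $\nu_{u_i}$ is the monomial valuation with $\nu_{u_i}(x_j')=w_{ij}$, as claimed.

Let $g_\gamma$ be the sum of the weights of~$\gamma$. For large~$q$, let $W_1$ be the blow-up of the ideal sheaf defined by the conditions $\nu_\gamma\ge qg_\gamma$ for all~$\gamma$. Near $p_u$ define Laurent monomials $y_i$ in the $x_j'$ by $x_j'=\prod_iy_i^{w_{ij}}$. There the ideal is generated by the monomials in $x'$ that are divisible in $k[y_1,\ldots,y_4]$ by
$$f=(x_1'x_2'x_3'x_4')^q=\prod_iy_i^{qg_{u_i}}.$$
For large $q$ these include all the~$fy_i$. So the chart of $W_1$ where $f$ generates the ideal is an \'etale base change of $\Spec k[y]\to\Spec k[x']$. On it, $y_i=0$ is the center of~$\nu_{u_i}$. The point $y=0$ over $p_u$ is the one we need.
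\end{proof}

If $n>4$, let $h$ be a product of $m$ general affine linear forms on~$\bA^{n-4}$; if $n=4$, let $h=1$. Multiplying the first coordinate by $h$ is a birational morphism $\bA^4\times\bA^{n-4}\to\bA^n$ with exceptional locus $h=0$. Composing, we get a birational map $W_1\times\bP^{n-4}\dashrightarrow\bP^n$. It contracts three families of at most $m$ divisors each: two from Lemma~\ref{four}, and the components of $h=0$. Any two divisors from the first family, two from the second and $n-4$ from the third cross normally at a smooth point where the map is regular and they form its exceptional locus. Mark these points.

A variety with a proper closed subset has a projective log resolution which is an isomorphism wherever the variety is smooth and the subset is an snc divisor \cite[Theorem~10.45]{Ko}. Apply this to the graph of our map and its exceptional locus over~$\bP^n$. Then blow up strata as in~\eqref{bary}, with $D'$ the union of the components outside the three families. Neither step affects the marked points, and we get $c(D)\le3m+n$.

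Consider the sums of one vector $\lambda_i$ from the first family, one from the second and $t-2$ from the third. The divisors involved in any two such sums have a common point. So these sums are pairwise distinct modulo~$2$, and $2^\chi\ge m^2\binom m{t-2}$. This proves \eqref{goal} and~(2).

\medskip
To prove (3), blow up a point $p\in S$, and then $3n^2$ points $q_l$ in general linear position on the exceptional divisor. Choose affine coordinates $x_1,\ldots,x_{n-1}$ on the divisor $E_l\simeq\bP^{n-1}$ over~$q_l$. Let $H_l\subset E_l$ be the union of the hyperplanes $x_i=0$, $x_i=1$ and the hyperplane at infinity. Blow up all the $H_l$ to get~$W_0$.

Suppose that $\pi$ factors through $W_0$ and that (T1), (T2) hold with $N<3n$. A nonzero linear form on $T_pS$ vanishes at no more than $n-1$ of the~$q_l$. So we can fix $l$ such that every coordinate of order exactly $1$ at $p$ has linear part not vanishing at~$q_l$. Let $E\subset W$ be the strict transform of~$E_l$. It is a smooth subvariety of a toric divisor, transversal to the boundary of that divisor. Let $\partial E$ be the induced snc divisor. Then $\Omega_E(\log\partial E)$ is generated by the logarithmic differentials of characters, which form a lattice of rank~$N-1$.

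At least $n+1$ coordinates have order $0$ or $1$ at~$p$, since $S$ is embedded. The ratio of two of them of the same order is a unit at~$q_l$, and so it is a nonzero constant on~$E$. These ratios span a sublattice of rank at least~$n-1$. Hence $\Omega_E(\log\partial E)$ is generated by $N-n$ sections. The same is true of the tautological quotient line bundle on its projectivization, which has dimension~$2n-3$.

On the other hand, the preimage of $H_l$ in $W$ is a union of components of $D$ other than~$E$. So $dx_i/x_i$ and $dx_i/(x_i-1)$ are sections of $\Omega_E(\log\partial E)$. Their ratios determine a general point of $E$ together with a general tangent direction, so the tautological bundle is big. Its $N-n$ generating sections therefore define a generically finite morphism, and $N-n-1\ge2n-3$. This proves~(3).

\section{Proof of Theorem~\ref{local}}\label{affine}

We repeat the construction of Section~\ref{construction} with $a=4n-2$, with $\cL$ trivial, and with $1$ in place of~$z_b$. The coordinates in $B$ may now vanish along~$D$:
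$$\operatorname{div}\pi^*z_j=F_j+\sum_iv_{ji}D_i,\qquad v_{ji}\ge0,\qquad j\in B.$$
We append these rows to $V$ and take $Z\to\bA^N$ from Lemma~\ref{fan} with $B'=B$. Once $G$ is snc, $\varphi:W\to Z$ is defined as before and the toric boundary pulls back to~$G$. The proof of Lemma~\ref{embedding} does not use the new rows. It only requires that the $D_I$ for the types of closed points be smooth $k$-varieties of dimension at most $n-|I|$, and that each $s_j$ be general in a finite-dimensional space of sections embedding them.

For (1) we may assume that $X$ is singular. Let $\fa\subset k[x_1,\ldots,x_n]$ be the ideal of its singular subscheme. Using \cite{Hi}, principalize $\fa$ and then take an embedded resolution of the strict transform of~$X$, blowing up only over $\Sing X$. Then apply~\eqref{bary}. We get $\pi:W\to\bA^n$ such that $\fa\cO_W$ is invertible, $D=\pi^{-1}(\Sing X)$ is snc with $c(D)\le n$, and the strict transform $Y$ is smooth and transversal to~$D$. A composition of blow-ups over a closed set is a single blow-up over that set. Multiplying its ideal by~$\fa$, we obtain a divisor $\Delta>0$ with support $D$ such that $-\Delta$ is $\pi$-ample.

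Let $B$ index $n$ general affine linear forms and $n+1$ general linear combinations of generators of~$\fa$. Thus $N=6n-1$. The former give a closed embedding of~$\bA^n$. The latter generate $\fa\cO_W$, so they generate $\fa$ up to integral closure, and this remains true on~$X$. For $j\in A$ choose $s_j$ in a finite-dimensional space of sections of $\cO(-\Delta_j)$ that embeds $W$ in a projective space. By Bertini's theorem $G$ is snc and transversal to~$Y$. The morphism $\varphi$ is proper, so it is a closed embedding by Lemma~\ref{embedding}. As before, $\Lambda$ meets $\bA^n$ exactly in $\pi(D)=\Sing X$. This proves~(1).

For (2), use log resolution for excellent schemes of characteristic~$0$ \cite{Hi,Tm}, followed by~\eqref{bary}. This gives an ideal $\fa\subset R$, with zero set the singular locus, whose blow-up $W$ has the following properties: it is regular, $\fm\cO_W$ is invertible, and $\fa\cO_W=\cO(-\Delta)$ has snc support $D$ with $c(D)\le n$. The closed fiber is a union of components of~$D$, and it contains all closed points of~$W$. So if $I$ indexes the components through a closed point, then $D_I$ is smooth and projective over~$k$, of dimension at most $n-|I|$.

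Fix $l>0$ with $H^0(W,\cO(-l\Delta))=\fa^l$. Taking $q$ large in Lemma~\ref{approx}, we may assume that $\Delta_j\ge l\Delta$ for all $j\in A$. Then all sections of $\cO(-\Delta_j)$ lie in~$\fm$, even if $R$ is not normal. Choose $s_j$ in the $k$-span of finitely many sections that embed $W$ in a projective space over~$R$. Let $B$ index $e$ general linear combinations of minimal generators of~$\fm$.

Bertini's theorem on the varieties $D_I$ above shows that $G$ is snc at every closed point, hence everywhere. In particular the $z_j$ are non-zero-divisors. By Lemma~\ref{embedding}, the proper morphism $W\to Z\times_{\bA^N}\Spec R$ is a closed embedding. Its image is the closure of the part over the torus, that is, the strict transform. This proves~(2).

\begin{Example}
The proof of Theorem~\ref{main} uses characteristic $0$ only in Bertini's theorem for the coordinates in~$B$. The hypothesis cannot be dropped, even if $N$ is unrestricted. In characteristic~$p$, blow up a line $C\subset\bP^3$, and then the smooth curve $\Gamma=\{(y^p,y)\}$ in the exceptional divisor $C\times\bP^1$. The two exceptional divisors cross normally along a copy of~$\Gamma$.

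Suppose that (T1) and (T2) hold. Some coordinate does not vanish identically on~$C$; let $F\subset\bP^3$ be a component of its divisor. Then $\pi^*F$ is a prime divisor in the toric boundary, so it cuts out a reduced divisor on~$\Gamma$. But this divisor is the Frobenius pull-back of $F|_C\ne0$, a contradiction.
\end{Example}

\end{document}
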